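\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Smooth blow-ups of projective space carrying a projective bundle structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E05, 14M07, 14N05}
\keywords{Fano manifolds, projective bundles, blow-ups, congruences of lines}

\begin{document}

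\begin{abstract}
We determine all smooth subvarieties $Z$ of a complex projective space $\PP^n$ whose blow-up is a projective bundle. No assumption is made on the dimension of $Z$, on the rank of the bundle or on its base. For bundles over a projective space, a classification was previously known under Hartshorne's conjecture on complete intersections. Our proof is unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. A Fano manifold of Picard number two has two extremal contractions, and prescribing the type of both is a strong constraint. The simplest types are projective bundles and smooth blow-ups. They occur together on the blow-up of $\PP^n$ along a linear subspace, and it is natural to ask for which other centres this happens. For curves the answer is known.

\begin{thm}[\cite{Li}]
If the blow-up of $\PP^n$, $n\geq3$, along a smooth irreducible curve is a projective bundle, then the curve is a line or a twisted cubic in $\PP^3$.
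\end{thm}

Examples with centres of higher dimension are studied in \cite{Ray,GN,BSV}. Sarkar \cite{Sarkar} classified the cases in which the base of the bundle is a projective space, assuming Hartshorne's conjecture on complete intersections. For $\PP^1$-bundles the question concerns congruences of lines of order one. These were studied by Peskine \cite{Peskine}, who related secant index three to the Severi varieties and conjectured that the secant index is at most four; see also \cite{DePoi,IM,DFMR}. Fano $\PP^1$-bundles over a base with $b_2=b_4=1$ are classified in \cite{MOS}.

We answer the question in general. By a \emph{$\PP^r$-fibration} we mean a smooth surjective morphism of projective manifolds whose fibres are all isomorphic to $\PP^r$, with $r\geq1$. We write $\PP^n=\PP(V)$ for the space of lines in $V$.

\begin{thm}\label{main}
Let $Z\subset\PP^n$ be a non-empty smooth closed subscheme whose components have codimension at least two, and let $X$ be the blow-up of $\PP^n$ along $Z$. Then $X$ admits a $\PP^r$-fibration $\pi\colon X\to B$ for some $r$ if and only if $Z$ is one of the following.
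\begin{enumerate}
\item A linear subspace, or a disjoint union $\PP^{m_1}\sqcup\PP^{m_2}$ of linear subspaces with $m_1+m_2=n-1$.
\item The Segre variety $\PP^1\times\PP^c\subset\PP^{2c+1}$, $c\geq2$. Here $r=3$ and $B=\Gr(2,c+1)$.
\item The twisted cubic in $\PP^3$ or the cubic surface scroll in $\PP^4$. Here $r=\dim Z$ and $B=\PP^2$.
\item $\Gr(2,5)\subset\PP^9$, or a transverse linear section of it of dimension $3$, $4$ or $5$, in its linear span. Here $r=\dim Z-1$ and $B=\PP^4$.
\item The spinor tenfold in $\PP^{15}$. Here $r=7$ and $B=Q^8$.
\item A Bordiga threefold in $\PP^5$: the sheaf $\cI_Z(3)$ is the cokernel of a map $\cO(-1)^{\oplus3}\to\cO^{\oplus4}$. Here $r=2$ and $B=\PP^3$.
\item An isomorphic projection of one of the Severi varieties $v_2(\PP^2)$, $\PP^2\times\PP^2$, $\Gr(2,6)$, $E_6/P_1$ to $\PP^4$, $\PP^7$, $\PP^{13}$, $\PP^{25}$ respectively. Here $r=1$ and $B$ is the variety of reductions.
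\item A Palatini threefold in $\PP^5$: the sheaf $\cI_Z(4)$ is the cokernel of a map $\cO^{\oplus4}\to\Omega^1(2)$. Here $r=1$ and $B$ is a four-dimensional linear section of $\Gr(2,6)$.
\item A threefold in $\PP^5$ such that $\cI_Z(4)$ is the cokernel of the map $T(-2)\to W^*\otimes\cO$ defined by a six-dimensional space $W\subset\wedge^2V^*$ containing no form of rank two. Here $r=1$ and $B\subset\PP(W)$ is the Pfaffian cubic.
\item A Peskine sixfold in $\PP^9$: the sheaf $\cI_Z(4)$ is the cokernel of the map $T(-1)\to\Omega^1(2)$ defined by some $\omega\in\wedge^3V^*$. Here $r=1$ and $B=\{U\in\Gr(2,V)\mid\omega(U,U,V)=0\}$.
\end{enumerate}
In every case $\pi$ is the projectivization of a vector bundle.
\end{thm}

The examples themselves are not new; our contribution is that the list is complete. The first part of the next statement removes Hartshorne's conjecture from the classification in \cite{Sarkar}. The second gives Peskine's conjectural bound whenever the universal line is the blow-up of a smooth centre, and extends it to families of linear spaces of any dimension.

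\begin{cor}\label{cor}
In the situation of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item $B$ is a projective space exactly when $Z$ is a linear subspace, $\PP^1\times\PP^2$, or as in \textup{(3)}, \textup{(4)} or \textup{(6)}.
\item The exceptional divisor has degree at most four on the fibres of $\pi$.
\end{enumerate}
\end{cor}

The proof compares the two contractions of $X$ and uses the integrality of the resulting intersection numbers. Arguments of this kind appear in \cite{ESB} for two blow-ups, and in \cite{Tsukioka,Liu} for a divisorial contraction and a conic bundle. Our main tool is Proposition \ref{key}. It turns the two expressions for $\ch(T_X)$ into divisibility relations between binary forms. Together with the Barth--Larsen theorem, these leave few numerical possibilities, which we then identify geometrically.

\section{Examples and numerical relations}

Let $\sigma\colon X\to\PP^n$ be the blow-up, $E$ its exceptional divisor and $H$ the hyperplane class, on $\PP^n$ or on any variety mapping to it. We write $\cI=\cI_Z$. A sheaf is called \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

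\subsection{Examples}

This subsection proves the ``if'' part of Theorem \ref{main}. Since $Z$ is smooth, $X=\operatorname{Proj}\Sym\cI$. Thus a presentation of $\cI$ gives equations for $X$.

\begin{lemma}\label{criterion}
Suppose that some forms of degree $d$ generate $\cI(d)$, and let $X\subset\PP^n\times\PP^N$ be the corresponding embedding. If all non-empty fibres of $X\to\PP^N$ are, as sets, linear subspaces of $\PP^n$ of the same dimension $r\geq1$, then $X$ is a $\PP^r$-bundle.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.12]{Fujita87}, an equidimensional morphism from a polarized manifold onto a normal variety with general fibre $(\PP^r,\cO(1))$ is a projective bundle over a smooth base. Apply this to the Stein factorization and the ample class $(d+1)H-E$.
\end{proof}

Case (1) is given by linear projection, and case (7) is established in \cite{IM}.

\begin{example}\label{homogeneous}
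The varieties $\PP^1\times\PP^c$, $\Gr(2,5)$ and the spinor tenfold are cut out by quadrics. The graphs of the maps defined by these quadrics are respectively
\begin{gather*}
\{(x,U)\mid x\in\CC^2\otimes U\}\subset\PP^{2c+1}\times\Gr(2,c+1),\\
\{(x,U)\mid x\in\wedge^2U\}\subset\PP^9\times\Gr(4,5),\\
\{(x,v)\mid v\cdot x=0\}\subset\PP^{15}\times Q^8,
\end{gather*}
where $v\cdot x$ denotes Clifford multiplication. They are projective bundles with fibres $\PP^3$, $\PP^5$ and $\PP^7$.
\end{example}

\begin{lemma}\label{sections}
Let $Y$ be one of the varieties of Example \ref{homogeneous}, and let $Z=Y\cap\Lambda\subset\Lambda$ be a transverse linear section of codimension $j\geq1$.
\begin{enumerate}
\item If $Y=\PP^1\times\PP^2$ and $j\leq2$, or $Y=\Gr(2,5)$ and $j\leq3$, then $X$ is a projective bundle.
\item If $Y$ is the spinor tenfold and $j\leq5$, then the morphism defined by $|2H-E|$ has a fibre of dimension at least $8-j$.
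\end{enumerate}
\end{lemma}

\begin{proof}
By transversality, $X$ is the full preimage of $\Lambda$ in the blow-up along $Y$. Its fibres are therefore the spaces $\Lambda\cap F$, with $F$ a fibre in Example \ref{homogeneous}. Such an intersection has excess dimension exactly when some hyperplane contains both $\Lambda$ and $F$.

In (1), a hyperplane containing $F$ is given by a tensor of rank one, respectively a skew form of rank two. Its intersection with $Y$ is singular along a line, respectively a plane. If it contained $\Lambda$, the remaining $j-1$ equations of $\Lambda$ would vanish at one of these singular points, contradicting transversality. Now use Lemma \ref{criterion}.

In (2), every element of the dual half-spin representation is annihilated by some non-zero isotropic vector $v$, by Example \ref{homogeneous} applied to that representation. The corresponding hyperplane contains the fibre over $v$. So every hyperplane contains a fibre.
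\end{proof}

\begin{lemma}\label{degeneracy}
In cases \textup{(6)}, \textup{(8)}, \textup{(9)} and \textup{(10)} of Theorem \ref{main}, $X$ is a projective bundle.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{criterion}. In (6), $X\subset\PP^5\times\PP^3$ is the complete intersection $\tau(x,y,\cdot)=0$, for a trilinear form $\tau$ on $\CC^6\times\CC^4\times\CC^3$. Suppose that the fibre over $y$ has dimension at least three. Then $\tau(\cdot,y,w)=0$ for some $w\neq0$. The equation $\tau(x,\cdot,w)=0$ imposes at most three linear conditions on $x$, so it has a solution in this fibre. That solution is a singular point of $X$, which is impossible.

In (8) and (10), $X$ lies in the variety of flags $\langle x\rangle\subset U\subset V$ with $\dim U=2$. It is defined by four linear equations in $\wedge^2U$, respectively by $\omega(U,U,V)=0$. These conditions involve only $U$, so the non-empty fibres over $\Gr(2,V)$ are lines.

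In (9), $X=\{(x,A)\in\PP(V)\times\PP(W)\mid Ax=0\}$. The fibre over $A$ is $\PP(\ker A)$, which is empty or a line.
\end{proof}

These four cases do occur. For general data the next degeneracy locus has codimension $6$ in (6), (8), (9) and codimension $10$ in (10), so it is empty and $Z$ is smooth.

\subsection{The two contractions}

From now on $\pi\colon X\to B$ is a $\PP^r$-fibration. As $\rho(X)\geq2$, we have $r<n$.

\begin{lemma}\label{linear}
The map $\sigma$ embeds every fibre of $\pi$ as a linear subspace. If $Z$ is disconnected, or if $E$ has degree one on the fibres, then we are in case \textup{(1)} of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Suppose that a prime $p$ divides the degree of $H$ on the lines of a fibre. The fibres are simply connected, so by the Leray spectral sequence the reduction of $H$ modulo $p$ comes from $H^2(B,\ZZ/p)$. Then $H^n\equiv0\pmod p$, whereas $H^n=1$. Hence $H$ restricts to $\cO(1)$, which gives the first assertion.

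Let $Z_i$ be the components of $Z$, of codimensions $c_i$, and let $d_i\geq0$ be the degree of the exceptional divisor $E_i$ on the fibres. Restricting $K_X$ to a fibre gives
\begin{equation}\label{dimension}
n-r=\sum d_i(c_i-1).
\end{equation}
So some $d_i$ is positive, and that $E_i$ meets every fibre. A component with $d_j=0$ would be a union of fibres and would meet $E_i$. Thus all $d_i$ are positive.

Note that $Z_i$ is linear if $H-E_i$ is nef, since then $Z_i$ contains all its secant lines. If $Z$ is connected and $d_1=1$, then $H-E$ comes from $B$ and is positive on the curves contracted by $\sigma$. As $\rho(B)=1$, it is nef.

If $Z$ is disconnected, then $c_1+c_2\geq n+1$ because $Z_1\cap Z_2=\emptyset$. By \eqref{dimension} there are exactly two components, $c_1+c_2=n+1$ and $d_1=d_2=1$. The class $H-E_1$ comes from $B$ and restricts to $H$ on $E_2$, which dominates $B$. It is therefore nef, and so is $H-E_2$.
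\end{proof}

We may now assume that $Z$ is irreducible and that $E$ has degree $d\geq2$ on the fibres. Let $m$, $c$, $\delta$ and $N$ be the dimension, codimension, degree and normal bundle of $Z$. Put
\[
u=c-1,\qquad M=dH-E,\qquad S=(\pi_*\cO_X(H))^*.
\]
Then $X=\PP(S)$ and $S$ is a subbundle of $V\otimes\cO_B$. The class $M$ is the pull-back of a generator of $\Pic(B)$, also denoted by $M$. This generator is ample, since $M$ restricts to $\cO(1)$ on $E_z=\sigma^{-1}(z)\simeq\PP^u$ for $z\in Z$. Write $c_1(S^*)=kM$. We have $k\geq1$, as $S^*$ is globally generated and non-trivial. From \eqref{dimension} and the two formulas for $K_X$ we get
\begin{equation}\label{numbers}
n=du+r,\qquad m=(d-1)u+r-1,\qquad \dim B=du,\qquad -K_B=(k+u)M.
\end{equation}

\begin{lemma}\label{cohomology}
The following hold.
\begin{enumerate}
\item $H^i(\cI(d))=H^i(B,M)$, and this vanishes for $i>0$.
\item $\cI(j)$ is acyclic for $d-r\leq j\leq d-1$. In particular $Z$ is non-degenerate.
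\item $H^i(\cI(d-r-1-a))=H^{i-r}(B,\Sym^aS\otimes\cO_B((1-k)M))$ for $a\geq0$.
\item If $k\geq2$, then $\cI(d-r-1)$ is acyclic. If $k=1$, its only non-zero cohomology group is $H^r=\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^i(\cI(j))=H^i(X,M+(j-d)H)$. Push forward to $B$ and use Kodaira vanishing together with \eqref{numbers}.
\end{proof}

Set
\[
\beta=2m-n=(d-2)u+r-2.
\]
The Barth--Larsen theorem \cite[\S3.2]{Laz} states that
\begin{equation}\label{barth}
H^i(\PP^n,\ZZ)\xrightarrow{\ \sim\ }H^i(Z,\ZZ)\qquad\text{for }i\leq\beta.
\end{equation}
The two descriptions of $X$ also give, for $0\leq j\leq n$,
\begin{equation}\label{betti}
b_{2j}(X)=1+\sum_{i=1}^{u}b_{2j-2i}(Z)=\sum_{i=0}^{r}b_{2j-2i}(B).
\end{equation}

\subsection{The Chern character of the normal bundle}

For $J\geq1$, let $(*_J)$ be the condition that $c_i(N)$ is a rational multiple of $H^i$ in $H^{2i}(Z,\QQ)$ for all $i\leq J$. When it holds we write
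\[
\ch_i(N(-d))=g_i\frac{H^i}{i!},\qquad G(H)=\sum_{i=0}^{J}g_i\frac{H^i}{i!},\qquad g_0=c.
\]
If $2J\leq\beta$, then \eqref{barth} shows that $(*_J)$ holds and that $g_1,\dots,g_J$ are \emph{integers}.

Assume $(*_J)$. The cokernel of $T_X\to\sigma^*T_{\PP^n}$ is the bundle $\sigma^*N/\cO_E(E)$ on $E$ \cite[Lemma 15.4]{Fulton}. By Grothendieck--Riemann--Roch, in degrees at most $J+1$ we have
\[
\ch(T_X)=(n+1)e^H-1-(1-e^{-E})\bigl(e^{dH}G(H)-e^E\bigr).
\]
On the other hand $\ch(T_X)=\ch(T_B)+\ch(S)e^H-1$. Therefore the class
\begin{equation}\label{Phi}
\Phi=\bigl(n+1-\ch(S)\bigr)e^H+e^{dH-M}-(e^{dH}-e^M)G(H)
\end{equation}
agrees with $1+\ch(T_B)$ in degrees at most $J+1$. In particular it is \emph{pulled back from $B$} in these degrees.

Fix $z\in Z$ and put $X_z=X\times_BE_z$. The point $z$ defines a trivial line subbundle of $S|_{E_z}$. Let $S'$ be the quotient, of rank $r$, and write $c_i(S'^*)=a_iM^i$ with $a_i\in\ZZ$, where $a_i=0$ for $i>u$. Then $a_1=k$ and
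\begin{equation}\label{ring}
H^*(X_z,\QQ)=\QQ[H,M]/(M^c,Hf),\qquad f=\sum_{i=0}^r(-1)^ia_iH^{r-i}M^i.
\end{equation}
Let $p_j$ be the $j$-th power sum of the roots of $f(x,1)$, so that $p_1=k$ and $p_2=k^2-2a_2$.

\begin{prop}\label{key}
Assume $(*_J)$. For $i,j\geq1$ set
\[
\psi_{i0}=du+d^i-\sum_{l<i}\binom il d^{i-l}g_l,\qquad
\psi_{ij}=g_i+(-1)^j(d^i-p_j).
\]
Then for every $s\leq\min(c,J+1)$, the form $Hf$ divides
\[
\Psi_s=\sum_{i=1}^s\binom si\psi_{i,s-i}H^iM^{s-i}
\]
in $\QQ[H,M]$. In particular $\Psi_s=0$ if also $s\leq r$.
\end{prop}

\begin{proof}
On $X_z$ we have $\ch(S)=r+1+\sum_{j\geq1}(-1)^jp_jM^j/j!$. Thus \eqref{Phi} becomes a power series $\Phi(H,M)$, and $\Psi_s/s!$ is the part of degree $s$ of $\Phi(H,M)-\Phi(0,M)$. A class pulled back from $E_z$ is determined by its restriction to the section defined by $z$, and $H$ vanishes on that section. So $\Psi_s$ is zero in the ring \eqref{ring}. Since $s\leq c$, it is a multiple of $Hf$ plus a scalar multiple of $M^c$. Setting $H=0$ shows that the scalar is zero.
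\end{proof}

We record the first coefficients:
\begin{equation}\label{psi}
\begin{gathered}
\psi_{20}=-d\bigl(u(d-1)+2g_1\bigr),\qquad \psi_{11}=g_1+k-d,\\
\psi_{30}=-d\bigl(u(d^2-1)+3dg_1+3g_2\bigr),\qquad
\psi_{21}=g_2+k-d^2,\qquad \psi_{12}=g_1+d-p_2.
\end{gathered}
\end{equation}

\section{Proof of Theorem \ref{main}}

We keep the notation above, with $Z$ irreducible and $d\geq2$. Let $P(j)=\chi(\cO_Z(j))$. If $Z$ is a threefold, the third difference of $P$ equals $\delta$. By Kodaira vanishing, for $-n\leq j<0$ the only possibly non-zero cohomology group of $\cI(j)$ is
\[
H^{m+1}(\cI(j))=H^0(Z,K_Z-jH)^*.
\]

Two standard results will be used repeatedly. The Kobayashi--Ochiai theorem \cite{KO} says that a Fano manifold of dimension $b$ has index at most $b+1$, that index $b+1$ characterizes $\PP^b$, and that index $b$ characterizes $Q^b$. For a coherent sheaf $F$ on $\PP^n$, the Beilinson spectral sequence \cite{Beilinson,EFS}
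\[
E_1^{p,q}=H^q(F(p))\otimes\Omega^{-p}(-p),\qquad -n\leq p\leq0,
\]
converges to $F$ in total degree zero and to $0$ in the other degrees. Its differential $d_1$ is induced by the multiplication maps $V^*\otimes H^q(F(p))\to H^q(F(p+1))$.

\subsection{Case $r=1$}

Put $\epsilon=dk-1$ and
\[
H'=kM-H=\epsilon H-kE.
\]
Both $H+H'$ and $HH'=c_2(S)$ come from $B$, which has dimension $n-1$. Hence every symmetric form of degree $n$ in $H$ and $H'$ vanishes on $X$. In other words,
\begin{equation}\label{antisym}
\phi_i:=H^{n-i}H'^{\,i}\qquad\text{satisfies}\qquad\phi_i=-\phi_{n-i}.
\end{equation}
Moreover $f=H-kM$. Under $(*_1)$, Proposition \ref{key} gives $k\psi_{20}+2\psi_{11}=0$, that is,
\begin{equation}\label{g1}
2\epsilon g_1=2(k-d)-kd(d-1)u.
\end{equation}

\begin{lemma}\label{kdiv}
The integer $k^u$ divides $d$. If $n$ is even, then $k=1$.
\end{lemma}

\begin{proof}
As $H^{n-j}E^j=0$ for $0<j<c$, we have $\phi_i\equiv\epsilon^i\pmod{k^c}$. By \eqref{antisym}, $\epsilon^n\equiv-1$ and $\epsilon^{n-1}\equiv-\epsilon$, and hence $\epsilon^2\equiv1$. If $n$ is even, it follows that $k^c$ divides $2$, so $k=1$. If $n$ is odd, it follows that $k^c$ divides $\epsilon+1=dk$.
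\end{proof}

\begin{prop}\label{bound}
If $d\geq4$, then $d=4$, and either $u=1$ or $(u,k)=(2,1)$.
\end{prop}

\begin{proof}
\emph{Step 1: $u=1$ and $d\geq5$ is impossible.} Here $\beta\geq2$, so $c_1(N)=\nu H$ with $\nu=2d+g_1\in\ZZ$. The formula for $\sigma^*[Z]$ gives
\begin{equation}\label{quad}
E^2-\nu HE+\delta H^2=0,
\end{equation}
that is, $(\delta-d^2-dg_1)H^2+g_1HM+M^2=0$. By \eqref{betti} we have $b_4(B)=1$, so there is also a relation $H^2-kHM+\gamma M^2=0$ with $\gamma\in\QQ$. The classes $H^2$ and $HE$ are independent, so the two relations are proportional. This gives $\epsilon g_1=k(\delta-d^2)$. Put $t=d/k$, an integer by Lemma \ref{kdiv}. Then \eqref{g1} yields
\[
2\delta=d^2+d+2-2t.
\]
Next, $kE=\epsilon H-H'$ and \eqref{antisym} give
\[
H'^{\,n-1}E=(1-\epsilon^2)/k=-k(d^2-2t).
\]
We have $H^{n-1}E=0$, and by induction from \eqref{quad} every $H^{n-i}E^i$ with $i\geq2$ is divisible by $\delta$. Expanding $(\epsilon H-kE)^{n-1}E$, we see that it is divisible by $k\delta$. So $\delta$ divides $d^2-2t$. As $0<d^2-2t<2\delta$, we get $\delta=d^2-2t$. This means $d(d-1)/2=t+1\leq d+1$, a contradiction.

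\emph{Step 2: $(d,u)=(4,2)$ forces $k=1$.} By Lemma \ref{kdiv}, $k\leq2$. Since $\beta=3$, $g_1$ is an integer. For $k=2$, equation \eqref{g1} reads $14g_1=-52$, which is impossible.

\emph{Step 3: the remaining cases are impossible.} Now $u\geq2$ and $\beta\geq5$, so $(*_2)$ holds with $g_1,g_2\in\ZZ$. On $X$ we have $\ch(S)=e^{-H}+e^{-H'}$. The part of degree three of \eqref{Phi} is thus a cubic form in $H,M$. Write it as $MA+HA'$, where $A$ and $A'$ are linear combinations of $M^2$ and $HH'$. Its class comes from $B$, so $A'=0$ in $H^4(B,\QQ)$. Since $c\geq3$, the classes $H^2$, $HE$, $E^2$ are independent, so $A'=0$ as a polynomial. The cubic form therefore vanishes for $M=0$, where $H'=-H$. This says
\[
(n+1)-8+d^3-(cd^3+3d^2g_1+3dg_2)=0,
\]
or equivalently
\begin{equation}\label{six}
-d\bigl(u(d^2-1)+3dg_1+3g_2\bigr)=6.
\end{equation}
Hence $d=6$, and Lemma \ref{kdiv} gives $k=1$.

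Now $f=H-M$. Put $H=M=x$ and $y=e^x$ in the proof of Proposition \ref{key}. We get
\[
\Phi(x,x)-\Phi(0,x)=m(y-1)+y^5-1-(y^6-y)G(x),\qquad m=5u,
\]
and this series vanishes up to degree $s=\min(c,J+1)$. So, modulo $x^s$,
\begin{equation}\label{series}
y^3G(x)\equiv y^2+\frac{5u}{y^2+y+1+y^{-1}+y^{-2}}
=e^{2x}+u\Bigl(1-x^2+\frac{43}{60}x^4+\cdots\Bigr).
\end{equation}
With $J=2$ this gives $g_1=-1-3u$ and $g_2=1+7u$. Then \eqref{six} gives $u=7$. Consequently $c=8$ and $\beta=27$, so we may take $J=4$ and $g_1,\dots,g_4$ are integers. The coefficient of $x^4/4!$ on the left of \eqref{series} is then an integer. On the right it is $16+7\cdot86/5$, a contradiction.
\end{proof}

\begin{lemma}\label{threefolds}
If $(d,u)=(4,1)$, then we are in case \textup{(8)} or \textup{(9)}.
\end{lemma}

\begin{proof}
Here $Z$ is a threefold in $\PP^5$, $H^1(\cO_Z)=0$ by \eqref{barth}, and $k\in\{1,2,4\}$.

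Suppose that $k=1$, so that $S\simeq S^*(-M)$. By Lemma \ref{cohomology}, $\cI(3)$ is acyclic and $\cI(2)$ has only $h^1=1$. Furthermore
\[
H^i(\cI(1))=H^{i-1}(B,S)=H^{i-1}(X,E-3H)=H^{i-1}(\PP^5,\cO(-3))=0,
\]
and, since $2H-2M=K_X+E$,
\[
H^3(\cO_Z)=H^4(\cI)=H^3(B,\Sym^2S)=H^3(X,K_X+E)=H^2(\cI)^*=0.
\]
Put $h=h^2(\cO_Z)$. The values of $P$ at $0,1,2,3$ are $1+h,6,22,56$. Hence $\delta=7-h$ and $P(-1)=4h$. As $P(-1)\leq0$, we get $h=0$. So $\cI$ and $\cI(-1)$ are acyclic, and $h^4(\cI(-2))=-P(-2)=4$. The Beilinson spectral sequence of $\cI(3)$ reduces to
\[
0\to\cO(-1)^{\oplus4}\to\Omega^1(1)\to\cI(3)\to0.
\]
This is case (8).

Suppose that $k\geq2$, and let $D$ be the degree $M^4$ of $B$. We have $\phi_0=1$, $\phi_1=\epsilon$ and $\phi_2=\epsilon^2-k^2\delta$. By \eqref{antisym},
\[
k^4D=H(H+H')^4=\phi_0+3\phi_1+2\phi_2=4k(8k-1)-2k^2\delta.
\]
For $k=4$ this fails modulo $32$. So $k=2$ and $\delta=15-2D$. As $S^*$ is globally generated, $0\leq c_2(S)^2=\phi_2=8D-11$, whence $D\geq2$.

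Since $-K_B=3M$, we have $h^0(B,M)=D+3$. By Lemma \ref{cohomology}, the values of $P$ at $2,3,4$ are $21,56,123-D$. It follows that
\[
P(1)=D+3,\qquad P(0)=5D-13,\qquad h^0(K_Z+H)=-P(-1)=42-14D.
\]
In particular $D\leq3$. Le Potier's theorem \cite[Theorem 7.3.5]{Laz} says that the dual of an ample bundle of rank two on a fourfold has no cohomology in degrees at most two. Thus $H^i(\cI(1))=H^{i-1}(B,S(-M))=0$ for $i\leq3$, and $P(1)=6-h^0(K_Z-H)$. If $D=2$, then $K_Z-H$ is effective, and $14=h^0(K_Z+H)\geq h^0(\cO_Z(2))=21$, which is absurd.

Hence $D=3$. Then $\cI(j)$ is acyclic for $j=3,2,1,-1$. Also $h^0(K_Z)\leq h^0(K_Z+H)=0$ and $P(0)=2$, so $\cI$ has only $h^3=1$. The Beilinson spectral sequence of $\cI(4)$ reduces to
\[
0\to\Omega^4(4)=T(-2)\to\cO^{\oplus6}\to\cI(4)\to0.
\]
The first arrow is given by a linear map from a six-dimensional space $W$ to $\wedge^2V^*$. As in Lemma \ref{degeneracy}, the fibres of the morphism $X\to\PP(W)$ defined by $M$ are the spaces $\PP(\ker A)$. They have dimension at most $r=1$, so every non-zero $A\in W$ has rank at least four. This is case (9).
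\end{proof}

\begin{lemma}\label{sixfolds}
If $(d,u,k)=(4,2,1)$, then we are in case \textup{(10)}.
\end{lemma}

\begin{proof}
Here $Z$ is a sixfold in $\PP^9$ with $\Pic(Z)=\ZZ H$. By \eqref{g1} we have $g_1=-5$, so $K_Z=-3H$. Therefore $\cI$, $\cI(-1)$ and $\cI(-2)$ are acyclic. As in the previous proof, $\cI(3)$ and $\cI(1)$ are acyclic and $\cI(2)$ has only $h^1=1$. Put $R_j=H^0(\cO_Z(j))$. The map $\Sym^jV^*\to R_j$ is bijective for $j=0,1,3$, and injective with one-dimensional cokernel for $j=2$.

The Beilinson spectral sequence of $\cI(3)$ consists of $E_1^{-1,1}=\Omega^1(1)$ and the row $q=7$, which is the complex
\[
C\colon\quad R_3^*\otimes\Omega^9(9)\to R_2^*\otimes\Omega^8(8)\to R_1^*\otimes\Omega^7(7)\to R_0^*\otimes\Omega^6(6)
\]
in degrees $p=-9,\dots,-6$. Replacing $R_j$ by $\Sym^jV^*$ gives a quotient complex $C'$ of $C$. The kernel of $C\to C'$ is $\Omega^8(8)=T(-2)$, placed in degree $-8$. Now $C'$ is the only non-zero row, $q=9$, of the spectral sequence of $\cO(-4)$. It is therefore exact outside degree $-9$. Hence $C$ is exact in degrees $-7$ and $-6$, and its cohomology in degree $-8$ is a quotient of $T(-2)$. We obtain an exact sequence
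\[
T(-2)\to\Omega^1(1)\to\cI(3)\to0.
\]
Since $H^0(\Sym^2\Omega^1\otimes\cO(3))=0$, the first arrow is an element of $H^0(\Omega^2(3))=\wedge^3V^*$.
\end{proof}

We can now finish the case of $\PP^1$-bundles. For $d\leq3$ compare \cite{Peskine}.

\begin{proof}[Proof of Theorem \ref{main} for $r=1$]
Let $d=2$. As $Z$ is connected, $H^1(\cI)=0$, so $k\geq2$ by Lemma \ref{cohomology}. Lemma \ref{kdiv} gives $u=1$, so $Z$ is a curve in $\PP^3$. Since $P(0)=1$ and $P(1)=4$, it is a twisted cubic.

Let $d=3$. If $k\neq1$, Lemma \ref{kdiv} gives first $u=1$, hence $n=4$, and then a contradiction. So $k=1$ and $h^1(\cI(1))=1$. Thus $Z$ is an isomorphic projection of a non-degenerate manifold of dimension $m=2u$ in $\PP^{3m/2+2}$. By Zak's theorem \cite[Chapter IV]{Zak}, the only such manifolds admitting an isomorphic projection are the four Severi varieties. This is case (7).

For $d\geq4$, apply Proposition \ref{bound} and Lemmas \ref{threefolds} and \ref{sixfolds}.
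\end{proof}

\subsection{Case $r\geq2$}

\begin{lemma}\label{relations}
Let $r\geq2$.
\begin{enumerate}
\item If $(*_1)$ holds, then $g_1=-u(d-1)/2$, $k=d+u(d-1)/2$ and $u\geq2$.
\item If $(*_2)$ holds and $r\geq3$, then $u(d+1)=6d$, $g_2=d^2-k$ and $p_2=2d-k$.
\item If $(*_2)$ holds and $r=2$, then $q:=u\binom{d-1}{2}-3g_2$ satisfies
\[
q=\frac{6d-u(d+1)}{ud+2d+2},\qquad a_2(6-dq)=3(k^2+k-2d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas in (1) are the equation $\Psi_2=0$, by \eqref{psi}. The Kobayashi--Ochiai inequality $k+u\leq du+1$ then gives $u\geq2$.

Thus $c\geq3$, and under $(*_2)$ Proposition \ref{key} applies to $\Psi_3$. With $q$ as in (3), its coefficients are
\[
\psi_{30}=dq,\qquad\psi_{21}=g_2+k-d^2,\qquad\psi_{12}=2d-k-p_2.
\]
Eliminating $g_2$ gives
\begin{equation}\label{elim}
q+3\psi_{21}=\tfrac12(d-1)\bigl(u(d+1)-6d\bigr).
\end{equation}
If $r\geq3$, all three coefficients vanish, and (2) follows. If $r=2$, then $\Psi_3=dq\,Hf$, so $3\psi_{21}=-kdq$ and $3\psi_{12}=a_2dq$. Now (3) follows from \eqref{elim}, from $dk-1=\frac12(d-1)(ud+2d+2)$ and from $p_2=k^2-2a_2$.
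\end{proof}

\begin{prop}\label{higher}
If $r\geq2$ and $d\geq3$, then we are in case \textup{(6)}.
\end{prop}

\begin{proof}
We distinguish cases according to $\beta=(d-2)u+r-2\geq1$.

\emph{Step 1: $\beta\geq4$ and $r\geq3$ is impossible.} Lemma \ref{relations} gives $d=u=5$, $k=15$, $g_2=10$ and $p_2=-5$. Hence $a_2=115$ and $\psi_{22}=40$. Since $\beta\geq15$ and $c=6$, the form $\Psi_4$ has integer coefficients and is divisible by $Hf$. It is non-zero, so $r=3$ and $\Psi_4=\psi_{40}Hf$. Then $a_2=115$ divides $6\psi_{22}=240$, which is false.

\emph{Step 2: $\beta\geq4$ and $r=2$ is impossible.} The number $q$ is an integer, and its expression in Lemma \ref{relations} shows that $-2<q<1$, because $u\geq2$. There are two possibilities:
\[
\begin{array}{llll}
q=0:&d=u=5,&k=15,&a_2=115;\\[2pt]
q=-1:&u=8d+2,&k=4d^2-2d-1,&a_2=48d^3(d-1)/(d+6).
\end{array}
\]
In both, $\beta\geq6$ and $c\geq4$. So $\Psi_4$ has integer coefficients and is divisible by $Hf$, which is monic in $H$. The quotient has integer coefficients. Comparing the coefficients of $HM^3$, we find that $a_2$ divides $4\psi_{13}=4(k^3-3ka_2-k)$, and hence divides $4(k^3-k)$.

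For $q=0$ this fails modulo $23$. For $q=-1$ we have
\[
\frac{4(k^3-k)}{a_2}=\frac{k(4d^2-1)(d+6)}{3d^2}.
\]
As $k(4d^2-1)$ is prime to $d$, integrality forces $d^2\mid d+6$, so $d=3$. But then the fraction equals $29\cdot35/3$.

\emph{Step 3: $\beta\in\{2,3\}$ is impossible.} We have $b_2(Z)=1$ and $u\geq2$, so $d=3$ and $(u,r)$ is $(3,2)$, $(2,3)$ or $(2,2)$. By Lemma \ref{relations} and Kobayashi--Ochiai, $B=Q^9$ if $u=3$ and $B=\PP^6$ if $u=2$. We apply \eqref{betti}.
\begin{itemize}
\item For $(3,2)$, taking $j=3$ gives $b_4(Z)=0$, which is absurd.
\item For $(2,3)$, taking $j=3,4$ gives $b_4(Z)=2$ and $b_6(Z)=1$. This contradicts the hard Lefschetz theorem on the sixfold $Z$.
\item For $(2,2)$, taking $j=3$ gives $b_4(Z)=1$, so $(*_2)$ holds. Lemma \ref{relations} gives $k=5$, $q=5/7$ and $a_2=56/3$. But $a_2$ is an integer.
\end{itemize}

\emph{Step 4: $\beta=1$.} Then $(d,u,r)=(3,1,2)$ and $Z$ is a threefold in $\PP^5$. Since $H^2(\cI)=H^1(\cO_Z)=0$, Lemma \ref{cohomology} shows that $k\geq2$ and that $\cI$, $\cI(1)$, $\cI(2)$ are acyclic. Thus $\delta=6-P(-1)\geq6$. On the other hand
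\[
9-\delta=H^3M^2=k\cdot(M^3)_B.
\]
If $k=2$, then $B=Q^3$ and $\delta=5$, a contradiction. So $k=3$, $B=\PP^3$ and $\delta=6$. Then $\cI(-1)$ is acyclic, $h^4(\cI(-2))=-P(-2)=3$ and $h^0(\cI(3))=4$. The Beilinson spectral sequence gives
\[
0\to\cO(-1)^{\oplus3}\to\cO^{\oplus4}\to\cI(3)\to0.\qedhere
\]
\end{proof}

For $d=2$ we have $\beta=r-2$, so \eqref{barth} gives little when $r$ is small. We use the following two classification results.

\begin{thm}[\cite{IR}]\label{conics}
Let $Z\subset\PP^n$ be a non-degenerate linearly normal manifold of dimension $m$ on which two general points lie on an irreducible conic. Then $Z$ is a Fano manifold with $\Pic(Z)=\ZZ H$, or one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $v_2(\PP^m)$, or its projection from the span of $v_2(\PP^s)$, where $0\leq s\leq m-2$;
\item a Segre variety $\PP^a\times\PP^b$, or a hyperplane section of one with $a,b\geq2$.
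\end{enumerate}
\end{thm}

\begin{thm}[\cite{Fujita90,Mukai,Mella}]\label{coindex}
Let $Y$ be a Fano manifold of dimension $y\geq3$ with $\Pic(Y)=\ZZ L$ and $-K_Y=\iota L$, where $\iota\in\{y-1,y-2\}$.
\begin{enumerate}
\item If $y\geq11$, then $Y$ is a weighted complete intersection. In particular $b_2(Y)=b_4(Y)=b_6(Y)=1$.
\item If $\iota=y-1$ and $h^0(L)=y+4$, then $|L|$ embeds $Y$ as a transverse linear section of $\Gr(2,5)$.
\item If $\iota=y-2$ and $h^0(L)=y+6$, then $|L|$ embeds $Y$ as a transverse linear section of the spinor tenfold.
\end{enumerate}
\end{thm}

\begin{prop}\label{prime}
If $r\geq2$, $d=2$ and $Z$ is a Fano manifold with $\Pic(Z)=\ZZ H$, then we are in case \textup{(4)} or \textup{(5)}.
\end{prop}

\begin{proof}
By Lemma \ref{relations}, $u$ is even, $k=2+u/2\geq3$, and $-K_Z=\iota H$ with $\iota=u/2+r-1$.

We first show that $u\leq2r-2$. Let $z\in Z$ be general, and let $C$ be the union of $\{z\}$ and the lines on $Z$ through $z$. These lines are free, so $\dim C\leq\iota-1$. The pull-back of $E$ to $X_z$ is an effective divisor $\Gamma$ of dimension $u+r-1=m$, which maps to $Z$.

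The map $\Gamma\to Z$ is injective over $Z\setminus C$. Indeed, if $z'\notin C$ and the image of a fibre of $\pi$ contains $z$ and $z'$, then this fibre contains the strict transform of the line $\langle z,z'\rangle$, and so it is unique. Moreover $E_z\to B$ is injective by Lemma \ref{linear}.

It follows that every component of $\Gamma$ which does not dominate $Z$ maps into $C$, and its class is killed by $H^\iota$. There is at most one dominant component. By Zariski's main theorem it is isomorphic to $Z$ over $Z\setminus C$. On this open set $M$ is therefore linearly equivalent to $tH$ for some $t\in\ZZ$. The intersection of this component with $M-tH$ is thus represented by a cycle lying over $C$. Altogether,
\[
H^\iota(M-tH)(2H-M)=0\quad\text{in }H^*(X_z,\QQ).
\]
Suppose that $u\geq2r$. Then this form has degree $\iota+2\leq c$, so it is divisible by $Hf$, as in the proof of Proposition \ref{key}. The roots of $f(x,1)$ are algebraic integers. Hence at most one of them, counted with multiplicity, is non-zero, and it equals $\pm1$. Their sum is $k\geq3$, a contradiction.

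Next we show that $u\leq4$. Suppose that $u\geq6$, so that $r\geq4$. We claim that $b_4(Z)=1$. For $r\geq6$ this follows from \eqref{barth}. For $r\leq5$ we have $u\in\{6,8\}$, and $B$ has dimension $12$ and index $11$, or dimension $16$ and index $14$. Theorem \ref{coindex}(1) and \eqref{betti} with $j=3$ then give the claim. So $(*_2)$ holds, and Lemma \ref{relations}(2) gives $u=4$, a contradiction.

By Lemma \ref{cohomology}, $h^0(Z,H)=n+1=m+u+2$. If $u=2$, then $m=r+1\geq3$ and $\iota=m-1$. By Theorem \ref{coindex}(2) we are in case (4). If $u=4$, then $m=r+3\geq5$ and $\iota=m-2$. By Theorem \ref{coindex}(3), $Z$ is a linear section of the spinor tenfold, of codimension $j=7-r\leq5$. For $j\geq1$, Lemma \ref{sections}(2) would give a fibre of $\pi$ of dimension at least $r+1$. Hence $j=0$, which is case (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $r\geq2$]
By Proposition \ref{higher} we may assume that $d=2$. Then $\cI(1)$ is acyclic, so $Z$ is non-degenerate and linearly normal.

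A general fibre of $\pi$ meets $E$ in a smooth quadric of dimension $r-1\geq1$. In particular the secant lines of $Z$ fill $\PP^n$. The pairs of points on these quadrics form a family of dimension $2u+2(r-1)=2m$. A general such pair spans a line not contained in $Z$, and so it determines the fibre. These pairs therefore dominate $Z\times Z$, and Theorem \ref{conics} applies.

If $Z$ is Fano with $\Pic(Z)=\ZZ H$, we conclude by Proposition \ref{prime}. Otherwise, note that $m\geq2$ and $n=2m+2-r\leq2m$. In codimension at least two, the only varieties in (a) and (b) satisfying these inequalities are
\[
\PP^1\times\PP^{m-1},\qquad\PP^2\times\PP^2,\qquad\text{the rational normal scroll }S(1,\dots,1,2)\subset\PP^{2m},
\]
the last being (a) with $s=m-2$. The first is case (2). The second is excluded because its secant variety is a hypersurface.

For the scroll we have $r=2$. If $m\geq3$, it contains a quadric surface $S(1,1)$ whose span $\PP^3$ is not contained in $Z$. A general line in this span meets $Z$ at least twice, so $\pi$ contracts its strict transform. Then $\pi$ contracts the strict transform of $\PP^3$ to a point, contradicting $r=2$. Hence $m=2$, and we are in case (3).
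\end{proof}

Corollary \ref{cor} is read off from the list, using \eqref{numbers} and the values of $d$ and $k$ found in the proof.

\end{document}
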